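\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{mtheo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rss}{\mathrm{ss}}
\newcommand{\ruu}{\mathrm{uu}}

\title[Closing cycles of measures]{Closing heterodimensional cycles of measures:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatti, D\'iaz, and Gelfert proved that if two hyperbolic ergodic measures form a rich heterodimensional cycle, then each of their convex combinations is a limit of hyperbolic periodic measures. We give a short proof that quotes no shadowing theorem. It joins pieces of two fixed orbits and closes them up by one application of Brouwer's theorem. The argument uses neither the transversality nor the uniform hyperbolicity required in the definition of a rich cycle.
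\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A single orbit of a diffeomorphism $f$ may be distributed according to one invariant measure $\mu^-$ in the past and according to another one, $\mu^+$, in the future. Long pieces of such an orbit approximate every measure in the segment
\[
	[\mu^-,\mu^+]\eqdef\{s\mu^-+(1-s)\mu^+\colon 0\le s\le1\},
\]
and one would like to close these pieces up to periodic orbits. In a hyperbolic basic set this can be done, and Sigmund \cite{Sig} showed that periodic measures are dense among the invariant ones. For hyperbolic measures of the same index with a dominated splitting, Bochi, Bonatti, and Gelfert \cite{BBG} characterized the approximation of the segment by ergodic measures in terms of homoclinic relations.

When the indices differ, a periodic orbit has to pass between a region where the center direction contracts and one where it expands. Bonatti and Zhang \cite{BZ} approximated certain segments of this kind near robust cycles. Bonatti, D\'iaz, and Gelfert \cite{BDG} showed that a cycle between the two measures is in general not enough. They introduced \emph{rich} cycles, in which the strong invariant manifolds take part (see Definition~\ref{d.rich}). Their main result, which they then apply to saddle-SRB measures and to skew products with blenders, is the following.

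\begin{mtheo}[{\cite[Theorems 1 and 2.5]{BDG}}]\label{t.main}
Let $f$ be a $C^1$ diffeomorphism of a closed manifold, and let $\mu^-$ and $\mu^+$ be hyperbolic ergodic measures forming a rich heterodimensional cycle in a partially hyperbolic set $\Lambda$. Then every $\nu\in[\mu^-,\mu^+]$ is a weak$\ast$ limit of measures carried by hyperbolic periodic orbits. These orbits can be taken in any prescribed neighborhood of $\Lambda$.
\end{mtheo}

The only earlier proof known to us is that of \cite[Section 3]{BDG}. It uses transversality and compactness to obtain intersections of invariant manifolds of uniform size, and it enlarges $\Lambda$ twice. It then slides a heteroclinic point along its strong unstable leaf to produce a true orbit that almost closes up. Finally it verifies, over three ranges of times, that this orbit is quasi-hyperbolic, and quotes the shadowing lemma of Liao and Gan \cite{Liao,Gan}.

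We keep the itinerary of \cite{BDG}: follow $\mu^-$, then $\mu^+$, and return along a strong unstable leaf. The simplification is that there is no need to realize this itinerary by a true orbit before closing it. Fix one point $z\in\Lambda$ on a strong unstable leaf of $\supp\mu^+$. Its backward orbit approaches $\supp\mu^+$ at the strong unstable rate, and a jump of that size does no harm to the closing argument. So we wait until the heteroclinic orbit passes near a fixed preimage of $z$, and jump onto it. The resulting loop lies in $\Lambda$ itself and no new intersections have to be found. A direct fixed point argument closes it.

Besides being shorter, the proof needs fewer hypotheses (see Theorem~\ref{t.half}). In particular, the supports of $\mu^\pm$ need not be uniformly hyperbolic, a requirement that the authors of \cite[Remark 2.4]{BDG} hoped to weaken. Apart from textbook facts, we use only adapted metrics and strong invariant manifolds, both of which belong to the setting of \cite{BDG}.

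The techniques have well-known origins. Lemma~\ref{l.closing} is a variant of the Liao--Gan lemma that allows additional small jumps, and the idea of rescaling along the orbit comes from \cite{Liao,Gan}; see also \cite{Dai}. In our situation the rescaling is given by one explicit formula. Brouwer's theorem is used for shadowing in \cite{DKKP}, and it is combined with Liao's rescaling in \cite{HJ}. Lemma~\ref{l.start} adapts the argument behind Pliss's lemma \cite{Pli}. Density of strong leaves is used to produce periodic orbits in \cite{BZ,DYZ}.

Section~\ref{s.cycles} contains the definitions and reduces Theorem~\ref{t.main} to a one-sided statement, which is proved in Section~\ref{s.proof}. Section~\ref{s.example}, which is not needed for the proof, explains by an example how the word ``generic'' has to be read in the definition of a rich cycle.

\section{Rich cycles between measures}\label{s.cycles}

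Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$ with distance $d$. All measures are Borel probabilities. We metrize the weak$\ast$ topology by $D(\mu,\mu')\eqdef\sup|\int h\,d\mu-\int h\,d\mu'|$, the supremum being over $1$-Lipschitz functions $h$. Write
\[
	\fB_n(x)\eqdef\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)},
	\qquad
	S_nh(x)\eqdef\sum_{j=0}^{n-1}h(f^j(x)).
\]
A point $x$ is \emph{forward generic} for $\mu$ if $\fB_n(x)\to\mu$, and \emph{backward generic} for $\mu$ if $\fB_n(f^{-n}(x))\to\mu$.

We call a compact invariant set $\Lambda$ \emph{partially hyperbolic} if it has a continuous invariant splitting $T_\Lambda M=E^\rss\oplus E^\rc\oplus E^\ruu$ into nontrivial bundles, with $\dim E^\rc=1$, such that at every point of $\Lambda$
\begin{equation}\label{e.ph}
	\|Df|_{E^\rss}\|<\min\{1,\lambda^\rc\}
	\quad\text{and}\quad
	\max\{1,\lambda^\rc\}<\lambda^\ruu,
\end{equation}
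where $\lambda^\rc(x)\eqdef\|Df|_{E^\rc(x)}\|$ and $\lambda^\ruu(x)\eqdef\|(Df|_{E^\ruu(x)})^{-1}\|^{-1}$. If such inequalities hold for an iterate of $f$, then they hold for $f$ in a suitable Riemannian metric \cite{Gou}. As in \cite{BDG}, we work in that metric. The \emph{center exponent} of an invariant measure $\mu$ on $\Lambda$ is $\chi^\rc(\mu)\eqdef\int\log\lambda^\rc\,d\mu$.

\begin{remark}[Invariant manifolds]\label{r.manifolds}
By \cite{HPS}, there is a family of $C^1$ disks $W^\ruu_{\rm loc}(x)$, centered at $x\in\Lambda$ and tangent there to $E^\ruu(x)$, that varies continuously in the $C^1$ topology. The map $f^{-1}$ sends $W^\ruu_{\rm loc}(x)$ into $W^\ruu_{\rm loc}(f^{-1}(x))$ and contracts lengths in it uniformly. The \emph{strong unstable manifold} of $x$ is
\[
	W^\ruu(x)\eqdef\bigcup_{n\ge0}f^n\big(W^\ruu_{\rm loc}(f^{-n}(x))\big),
\]
and $W^\rss(x)$ is defined in the same way using $f^{-1}$. About the stable manifold $W^\rs(x)$ we use only that its points are forward asymptotic to $x$, and about $W^\ru(x)$ only that its points are backward asymptotic to $x$.
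\end{remark}

\begin{definition}[Rich cycle, {\cite[Definition 2.3]{BDG}}]\label{d.rich}
Two hyperbolic ergodic measures $\mu^\pm$ form a \emph{rich heterodimensional cycle} in $\Lambda$ if
\begin{enumerate}
\item their supports are uniformly hyperbolic and $\chi^\rc(\mu^-)<0<\chi^\rc(\mu^+)$;
\item $\Lambda$ is partially hyperbolic and contains both supports;
\item for all $x\in\supp\mu^+$ and $y\in\supp\mu^-$, the set $\Lambda$ contains a transverse intersection point of $W^\ruu(x)$ with $W^\rs(y)$, and one of $W^\ru(x)$ with $W^\rss(y)$;
\item $\Lambda$ meets $W^\ru(x^-)\cap W^\rs(x^+)$ for some generic points $x^\pm\in\Lambda$ of $\mu^\pm$.
\end{enumerate}
\end{definition}

In (4), the point $x^+$ is understood to be forward generic and $x^-$ backward generic. This is how the condition is used in \cite[Lemma 3.9]{BDG}, and Theorem~\ref{t.main} would be false if $x^-$ were only forward generic (see Section~\ref{s.example}). We do not require that $x^\pm\in\supp\mu^\pm$.

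We deduce Theorem~\ref{t.main} from the next statement.

\begin{theorem}\label{t.half}
Let $\mu^\pm$ be invariant measures on a partially hyperbolic set $\Lambda$ with $\chi^\rc(\mu^-)<0<\chi^\rc(\mu^+)$. Assume that
\begin{itemize}
\item[(a)] some $p\in\Lambda$ is backward generic for $\mu^-$ and forward generic for $\mu^+$;
\item[(b)] the closure of $Z\eqdef\Lambda\cap\bigcup_{x\in\supp\mu^+}W^\ruu(x)$ contains $\supp\mu^-$.
\end{itemize}
Let $\nu=s\mu^-+(1-s)\mu^+$, where $0<s<1$ and $\chi^\rc(\nu)<0$. Then for every $\varepsilon>0$ the $\varepsilon$-neighborhood of $\Lambda$ contains a hyperbolic periodic orbit whose measure is $2\varepsilon$-close to $\nu$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.main}, assuming Theorem~\ref{t.half}]
Asymptotic orbits have the same statistics, so the intersection point in (4) satisfies (a). By Birkhoff's theorem, some $y\in\supp\mu^-$ is forward generic for $\mu^-$. By (3), $Z$ contains a point of $W^\rs(y)$. This point is also forward generic for $\mu^-$, so the closure of its orbit contains $\supp\mu^-$. Since $Z$ is invariant, (b) holds.

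Theorem~\ref{t.half} therefore covers the interior points of $[\mu^-,\mu^+]$ with negative center exponent. Definition~\ref{d.rich} is unchanged when $f$ is replaced by $f^{-1}$ and the two measures are exchanged, so the interior points with positive center exponent are covered as well. The three remaining points of the segment are limits of these.
\end{proof}

\section{Approximation of the segment by periodic measures}\label{s.proof}

This section proves Theorem~\ref{t.half}. We establish a closing lemma in Section~\ref{ss.closing}, choose the orbit pieces in Section~\ref{ss.pieces}, and join them in Section~\ref{ss.end}.

By \eqref{e.ph} and compactness, we can fix $\kappa>0$ so small that the continuous functions $\alpha\eqdef e^{\kappa}\lambda^\rc$ and $\beta\eqdef e^{-\kappa}\lambda^\ruu$ on $\Lambda$ satisfy
\begin{equation}\label{e.rates}
	\max\{1,\alpha\}\le\beta
	\quad\text{and}\quad
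	\int\log\alpha\,d\nu<0.
\end{equation}
Put $\varphi\eqdef\log\alpha$ and $\varphi^\pm\eqdef\int\varphi\,d\mu^\pm$. Then $\varphi^+>0$ and $s\varphi^-+(1-s)\varphi^+<0$, so $\varphi^-<0$.

\subsection{A closing lemma}\label{ss.closing}

Given points $x_i\in\Lambda$, write $\alpha_i\eqdef\alpha(x_i)$ and $\beta_i\eqdef\beta(x_i)$. Empty products are equal to $1$.

\begin{lemma}\label{l.closing}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that $N\ge1$ and that the points $x_0,\dots,x_N=x_0$ of $\Lambda$ satisfy, for $i=1,\dots,N$,
\begin{align}
	\alpha_0\cdots\alpha_{i-1}&\le1,\label{e.contract}\\
	d(f(x_{i-1}),x_i)&\le\delta\,(\beta_i\cdots\beta_{N-1})^{-1}.\label{e.jump}
\end{align}
Then there is a hyperbolic periodic point $q=f^N(q)$ with $d(f^i(q),x_i)<\varepsilon$ for $i=0,\dots,N$.
\end{lemma}

\begin{proof}
\emph{Charts.} Let $E\eqdef E^\rss\oplus E^\rc$ and $F\eqdef E^\ruu$, and denote components of vectors by superscripts. On $T_\Lambda M$ we use the norm
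\[
	|v|\eqdef\max\{\|v^\rss\|,\|v^\rc\|,\|v^\ruu\|\}=\max\{|v^E|,|v^F|\}.
\]
It satisfies $\|v\|/3\le|v|\le C\|v\|$ for a constant $C$, and the corresponding operator norm of $Df|_E$ is $\lambda^\rc$. Fix $\eta>0$ such that $\lambda^\rc<\alpha-2\eta$ and $\lambda^\ruu>\beta+2\eta$ on $\Lambda$.

For $x,y\in\Lambda$ with $y$ near $f(x)$, write
\[
	g(v)\eqdef\exp_y^{-1}\circ f\circ\exp_x(v)=Av^E+Bv^F+R(v),
\]
where $A\colon E(x)\to E(y)$ and $B\colon F(x)\to F(y)$ are the diagonal blocks of $Dg(0)$. The derivative $Dg(v)$ is continuous in $(x,y,v)$, and for $y=f(x)$ and $v=0$ it is the block diagonal map $Df(x)$. By compactness there is $\rho\in(0,\varepsilon/3)$ such that, whenever $d(f(x),y)\le\rho$ and $|v|\le\rho$,
\begin{equation}\label{e.chart}
	|A|\le\alpha(x)-2\eta,\qquad
	|B^{-1}|\le(\beta(x)+2\eta)^{-1},\qquad
	|DR(v)|\le\eta.
\end{equation}
Moreover, $|R(0)|\le C\,d(f(x),y)$. Set $\delta\eqdef\rho\min\{1,\eta/(C\max\beta)\}$. Given points $x_i$ as in the statement, let $g_i,A_i,B_i,R_i$ be the maps associated with the pair $(x_i,x_{i+1})$. They satisfy \eqref{e.chart}, since all jumps are at most $\delta\le\rho$.

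\smallskip
\emph{Radii.} For $i=0,\dots,N$ define
\[
	r_i\eqdef\rho\max\big\{\alpha_0\cdots\alpha_{i-1},\ (\beta_i\cdots\beta_{N-1})^{-1}\big\}.
\]
By \eqref{e.contract} and $\beta\ge1$ we have $r_i\le\rho=r_0=r_N$, so from now on indices can be read modulo $N$. From $i$ to $i+1$, the first entry of the maximum is multiplied by $\alpha_i$ and the second by $\beta_i\ge\alpha_i$. Hence
\[
	\alpha_ir_i\le r_{i+1}\le\beta_ir_i.
\]
By \eqref{e.jump}, $|R_i(0)|\le C\delta r_{i+1}/\rho\le\eta r_i$. Therefore $|R_i(v)|\le2\eta r_i$ whenever $|v|\le r_i$.

\smallskip
\emph{The periodic orbit.} For $N$-periodic sequences of vectors $v_i\in T_{x_i}M$, the equations $v_{i+1}=g_i(v_i)$ are equivalent to the fixed point problem
\begin{equation}\label{e.fixed}
	v_{i+1}^E=A_iv_i^E+R_i(v_i)^E,
	\qquad
	v_i^F=B_i^{-1}\big(v_{i+1}^F-R_i(v_i)^F\big).
\end{equation}
If $|v_i|\le r_i$ for all $i$, then the norms of the two right-hand sides are at most
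\begin{equation}\label{e.box}
	(\alpha_i-2\eta)r_i+2\eta r_i\le r_{i+1}
	\quad\text{and}\quad
	\frac{r_{i+1}+2\eta r_i}{\beta_i+2\eta}\le r_i,
\end{equation}
respectively. Thus the right-hand sides define a continuous self-map of the compact convex set $\prod_{i=0}^{N-1}\{|v_i|\le r_i\}$. By Brouwer's theorem it has a fixed point $(v_i)$. The point $q\eqdef\exp_{x_0}(v_0)$ satisfies $f^i(q)=\exp_{x_i}(v_i)$. Hence $f^N(q)=q$ and $d(f^i(q),x_i)\le3\rho<\varepsilon$.

\smallskip
\emph{Hyperbolicity.} Suppose that $Df^N(q)$ has an eigenvalue of modulus one. Then $u_{i+1}=Dg_i(v_i)u_i$ has a nonzero bounded solution $(u_i)_{i\in\bZ}$, which we normalize by $\sup_i|u_i|/r_i=1$. It satisfies \eqref{e.fixed} with the remainder $R_i(v_i)$ replaced by $DR_i(v_i)u_i$, whose norm is at most $\eta r_i$. The estimates \eqref{e.box} then improve to
\[
	|u_{i+1}^E|\le\frac{\alpha_i-\eta}{\alpha_i}\,r_{i+1},
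	\qquad
	|u_i^F|\le\frac{\beta_i+\eta}{\beta_i+2\eta}\,r_i.
\]
These finitely many factors are smaller than $1$, contradicting the normalization.
\end{proof}

\subsection{Choice of the orbit pieces}\label{ss.pieces}

Our loop will follow the orbit of $p$ from $f^{-m}(p)$ to $f^n(p)$, and then the orbit of a point $z\in Z$ from $f^{-\ell}(z)$ to $z$. The next three lemmas serve to choose $z$ and $m$, then $\ell$, and then $n$.

\begin{lemma}\label{l.start}
For every $\delta>0$ there are $z\in Z$ and infinitely many $m\ge1$ such that
\[
	d(z,f^{-m}(p))<\delta
	\quad\text{and}\quad
	S_i\varphi(f^{-m}(p))\le0\ \text{ for }i=1,\dots,m.
\]
\end{lemma}

\begin{proof}
By (b), $\supp\mu^-$ is covered by finitely many open $\delta$-balls centered in $Z$. Let $U$ be their union. Define $\psi\eqdef\varphi$ on $\Lambda\cap U$ and $\psi\eqdef1+|\varphi|$ on $\Lambda\setminus U$. The set $\Lambda\setminus U$ is closed and $\mu^-$-null, so the backward orbit of $p$ visits it with frequency zero. Hence $T_m\eqdef S_m\psi(f^{-m}(p))$ satisfies $T_m/m\to\varphi^-<0$. In particular $T_m=\min\{T_0,\dots,T_m\}$ for infinitely many $m$. For these $m$ and $1\le i\le m$,
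\[
	S_i\varphi(f^{-m}(p))\le S_i\psi(f^{-m}(p))=T_m-T_{m-i}\le0.
\]
The case $i=1$ gives $\psi(f^{-m}(p))\le0$, so $f^{-m}(p)\in U$. One of the balls contains $f^{-m}(p)$ for infinitely many of these $m$, and we let $z$ be its center.
\end{proof}

\begin{lemma}\label{l.strong}
If $x\in\Lambda$ and $z\in\Lambda\cap W^\ruu(x)$, then
\[
	\lim_{\ell\to\infty}d(f^{-\ell}(x),f^{-\ell}(z))\prod_{j=1}^{\ell}\beta(f^{-j}(z))=0.
\]
\end{lemma}

\begin{proof}
Join $x$ to $z$ by a $C^1$ path $\gamma$ in $W^\ruu(x)$, and let $L_j$ be the length of $f^{-j}(\gamma)$. By Remark~\ref{r.manifolds}, $f^{-j}(\gamma)$ lies in $W^\ruu_{\rm loc}(f^{-j}(x))$ for large $j$, and $L_j\to0$. By continuity of the disks, its tangent directions approach $E^\ruu(f^{-j}(x))$ uniformly. As $Df$ and $\lambda^\ruu$ are uniformly continuous, for all large $j$ we get
\[
	L_{j-1}\ge e^{-\kappa/2}\lambda^\ruu(f^{-j}(z))\,L_j=e^{\kappa/2}\beta(f^{-j}(z))\,L_j.
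\]
Thus $L_\ell\prod_{j=1}^\ell\beta(f^{-j}(z))$ tends to zero geometrically.
\end{proof}

\begin{lemma}\label{l.return}
Let $V$ be an open set meeting $\supp\mu^+$, and let $\tau>0$. There are positive integers $n=n(m)$ such that $f^n(p)\in V$ and $n/m\to\tau$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Take a continuous $h\ge0$ that vanishes outside $V$ and has $\int h\,d\mu^+>0$. Since $S_jh(p)/j$ has a positive limit, the forward orbit of $p$ visits $V$ infinitely often. Let $n$ be the first time of visit with $n\ge k\eqdef\lceil\tau m\rceil$. Then $S_nh(p)=S_kh(p)$, which forces $n/k\to1$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.half}}\label{ss.end}

Given $\varepsilon>0$, take $\delta$ from Lemma~\ref{l.closing}. Take $z$ from Lemma~\ref{l.start}, and let $m$ tend to infinity along the integers provided there. We have $z\in W^\ruu(x)$ for some $x\in\supp\mu^+$. By Lemma~\ref{l.strong} we can fix $\ell\ge1$ such that the open ball $V$ with center $f^{-\ell}(z)$ and radius $\delta\prod_{j=1}^\ell\beta(f^{-j}(z))^{-1}$ contains the point $f^{-\ell}(x)\in\supp\mu^+$. Lemma~\ref{l.return} gives $n=n(m)$ with $f^n(p)\in V$ and $n/m\to(1-s)/s$. Put $N\eqdef m+n+\ell$ and consider the following loop in $\Lambda$:
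\[
	(x_0,\dots,x_{N-1})\eqdef
	\big(f^{-m}(p),\dots,f^{n-1}(p),\ f^{-\ell}(z),\dots,f^{-1}(z)\big),
	\qquad x_N\eqdef x_0.
\]

Jumps occur only at $i=m+n$ and $i=N$. Condition \eqref{e.jump} holds at the first because $f^n(p)\in V$, and at the second because $d(z,f^{-m}(p))<\delta$.

Condition \eqref{e.contract} holds for $i\le m$ by Lemma~\ref{l.start}. For $m<i\le N$ we use (a), the inequality $\varphi^+>0$, and the fact that $\ell$ is fixed:
\[
\begin{split}
	\log(\alpha_0\cdots\alpha_{i-1})
	&\le S_m\varphi(f^{-m}(p))+\max_{0\le j\le n}S_j\varphi(p)+\ell\max|\varphi|\\
	&=m\varphi^-+n\varphi^++o(m)
	=\frac ms\int\varphi\,d\nu+o(m).
\end{split}
\]
By \eqref{e.rates}, this is negative for large $m$.

Lemma~\ref{l.closing} now gives a hyperbolic periodic point $q=f^N(q)$ with $d(f^i(q),x_i)<\varepsilon$ for all $i$. Its orbit lies in the $\varepsilon$-neighborhood of $\Lambda$, and its measure $\fB_N(q)$ is $\varepsilon$-close to
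\[
	\frac1N\sum_{i=0}^{N-1}\delta_{x_i}
	=\frac mN\,\fB_m(f^{-m}(p))+\frac nN\,\fB_n(p)+\frac\ell N\,\fB_\ell(f^{-\ell}(z)).
\]
By (a), the right-hand side tends to $s\mu^-+(1-s)\mu^+=\nu$. Hence $D(\fB_N(q),\nu)<2\varepsilon$ for large $m$. This proves Theorem~\ref{t.half}, and with it Theorem~\ref{t.main}. \qed

\section{Backward genericity: an example}\label{s.example}

Generic points are introduced in \cite[Section 2]{BDG} through forward averages, whereas the proof there uses the backward averages of $x^-$. The following example shows that the backward averages are indeed needed.

Let $\sigma$ be the shift on $\Sigma\eqdef\{1,2,3\}^\bZ$, and let
\[
	f(\xi,t)\eqdef(\sigma(\xi),h_{\xi_0}(t)),\qquad
	h_1(t)\eqdef\frac t4,\quad h_2(t)\eqdef\frac{t+3}4,\quad h_3(t)\eqdef2t.
\]
As in \cite[Section 5.1]{BDG}, realize this map for $|t|\le3$ by a diffeomorphism in dimension three, with $\Sigma$ a linear horseshoe with rates $10^{\pm1}$. Let $\Lambda$ be the maximal invariant set in $\Sigma\times[0,1]$. Let $\mu^+$ be the Dirac measure at $Q\eqdef(\ldots33.33\ldots,0)$. Let $\mu^-$ be the lift of the $(\frac12,\frac12)$-Bernoulli measure on $\{1,2\}^\bZ$ to the invariant graph $t=3\sum_{j\ge1}(\xi_{-j}-1)4^{-j}$.

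Conditions (1) and (2) of Definition~\ref{d.rich} are clear. For $y=(\xi,t)\in\supp\mu^-$, the points $(\ldots33.\xi_0\xi_1\ldots,0)$ and $(\ldots33.\xi_0\xi_1\ldots,t)$ give the intersections in (3). If $y$ is forward generic for $\mu^-$, then so is $x^-\eqdef(\ldots11.\xi_0\xi_1\ldots,0)$, and
\[
	(\ldots11.33\ldots,0)\in\Lambda\cap W^\ru(x^-)\cap W^\rs(Q).
\]
So (4) holds with a forward generic point $x^-$.

Nevertheless, periodic orbits near $\Lambda$ do not approximate $\nu\eqdef\frac12(\mu^-+\mu^+)$. Such an orbit lies in $\Sigma\times[-1,2]$. If its measure is close to $\nu$, then it uses the symbol $2$ and has negative center exponent. Its fiber return maps then have the form $t\mapsto at+b$ with $a<1$ and $b>0$, so $t>0$ along the orbit. By telescoping, the function
\[
	G(\xi,t)\eqdef\log\big(h_{\xi_0}(t)/t\big)
\]
has mean zero on the orbit. Since $G$ extends continuously to a map from $\Sigma\times[0,2]$ to $(-\infty,+\infty]$, its integral is at most zero for any limit of such periodic measures. On the other hand, $\log t$ is $\mu^-$-integrable because $\mu^-\{t<4^{-j}\}\le2^{-j}$. Hence $\int G\,d\mu^-=0$ by invariance, and $\int G\,d\nu=\frac12G(Q)=\frac12\log2>0$.

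\end{document}
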